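\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\eps}{\epsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\hG}{\widehat G}
\newcommand{\cf}{{\rm cf}}
\newcommand{\osc}{{\rm osc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\title{Distortion in non-separable groups of isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{Primary: 22A05, Secondary: 54H11, 05D10}
\keywords{Oscillation stability, left completion, covering numbers, bounded generation}

\begin{abstract}
Hjorth proved that no non-trivial Polish group is {\em oscillation stable}, and it is an open problem whether this holds for all topological groups. We remove separability from his theorem on groups of isometries for orbits of every density other than the uncountable cardinals of countable cofinality. We also show that no non-trivial locally $({\rm OB}_k)$ group, of whatever size, is oscillation stable. The general problem is reduced to a single case, which is left open.
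\end{abstract}

\maketitle
\tableofcontents

\section{Oscillation stability and distortion in topological groups}
Our subject is a Ramsey property of topological groups introduced by A. S. Kechris, V. Pestov and S. Todor\v cevi\'c \cite{KPT}. Let $G$ be a Hausdorff topological group and $\hG$ its completion in the left uniformity. This is a topological semigroup, and every left-uniformly continuous function on $G$ extends continuously to it. One calls $G$ {\em oscillation stable} if, for every bounded left-uniformly continuous $F\colon G\to\mathbb R$ and every $\eps>0$, the extension of $F$ has oscillation less than $\eps$ on some right ideal of $\hG$. Otherwise, $G$ is said to have {\em distortion}. The basic result on this notion is the following.

\begin{thm}\label{hjorth}
Every non-trivial Polish group has distortion.
\end{thm}

This is due to G. Hjorth \cite{hjorth}, who derived it from a theorem on colourings of pairs of points in separable metric spaces. A simpler proof, in the language of continuous logic, was found by J. Melleray \cite{melleray}. The use of pairs cannot be avoided, since the Urysohn sphere, as a homogeneous space, is oscillation stable by a theorem of L. Nguyen Van Th\'e and N. Sauer \cite{NS}.

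Whether there is any non-trivial oscillation stable group at all has remained open; see, e.g., A. Zucker \cite[Section 8]{zucker}. Our first result extends Hjorth's theorem on pairs to non-separable spaces. Nothing is assumed about the group beyond the size of one orbit.

\begin{thm}\label{pairs}
Let $G$ be a group of isometries of a complete metric space $X$, let $o\in X$ be a point not fixed by $G$ and let $\kappa$ be the density of the orbit $Go$. Assume that one of the following holds.
\begin{enumerate}
\item $\kappa$ is countable,
\item $\kappa$ has uncountable cofinality,
\item $Go$ has a uniformly discrete subset of cardinality $\kappa$.
\end{enumerate}
Then there are $y\in Go$ and a Lipschitz function $f\colon X\times X\to[0,1]$ such that, for every $\rho\colon X\to X$ in the pointwise closure of $G$, the function $f$ takes both of the values $0$ and $1$ on
$$
\big\{\big(\rho(go),\rho(gy)\big)\;\big|\; g\in G\big\}.
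$$
\end{thm}

Case (1) is Hjorth's. Case (3) applies, for instance, to any group of isometries with a dense orbit on the unit sphere of an infinite-dimensional Banach space, regardless of the density of the space.

The {\em index of narrowness} of $G$ is the least infinite cardinal $\kappa$ such that every identity neighbourhood covers $G$ by at most $\kappa$ left translates.

\begin{cor}\label{narrow}
A non-trivial topological group has distortion provided that its index of narrowness is a successor cardinal, or that it has a non-trivial continuous isometric action on a metric space of density less than $\aleph_\omega$.
\end{cor}

In the second result, the size of the group plays no role. Following C. Rosendal \cite{rosendal}, who studies the Polish case, say that $G$ has {\em property $({\rm OB}_k)$} if, for every identity neighbourhood $V$, there is a finite set $F$ with $G=(FV)^k$. We weaken this in two ways. Groups satisfying the first condition below will be called {\em locally $({\rm OB}_k)$}.

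\begin{thm}\label{generation}
Let $G$ be a non-trivial topological group and $k\geqslant 1$. Each of the following conditions implies that $G$ has distortion.
\begin{enumerate}
\item There is an identity neighbourhood $U$ such that, for every identity neighbourhood $V$, we have $U\subseteq (FV)^k$ for some finite $F\subseteq G$.
\item There is $n<\omega$ such that, for every identity neighbourhood $V$, we have $G=(FV)^k$ for some $F\subseteq G$ with $|F|\leqslant\aleph_n$.
\end{enumerate}
\end{thm}

Condition (1) covers all locally Roelcke precompact groups and all groups that are feebly locally compact in the sense of \cite{rosendal}.

These results fall short of a complete solution. What they show is that, if an oscillation stable group moves a point of a metric space, then the covering numbers of the orbit must jump to a larger infinite cardinal each time a small enough scale is divided by a fixed constant (Theorem \ref{remaining}). We have not been able to exclude this behaviour.

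As for the origin of the methods, Lemma \ref{sierpinski} is a metric form of W. Sierpi\'nski's colouring of pairs \cite{sierpinski}, and the plan of playing such a colouring against a diagonal construction is already present in \cite{hjorth,melleray}. The transfinite choice of separated translates follows J. Pachl's work on ambitable groups \cite{pachl}, where cardinals of countable cofinality are likewise the obstacle (see also \cite{pachl2}). What replaces separability here is a dichotomy at a single scale, governed by cardinal covering numbers.

Sections \ref{completions}--\ref{colouring} set up the notation and the colouring. Theorem \ref{pairs} and Corollary \ref{narrow} are proved in Section \ref{covering}, and Theorem \ref{generation} in Section \ref{bounded}, which ends with the remaining case.

\subsection{Left completions and isometric actions}\label{completions}
The multiplication of $G$ extends to a jointly continuous associative operation on $\hG$ \cite[Proposition 10.2]{RD}. We use the same letter for a left-uniformly continuous function and for its extension to $\hG$. Every right ideal contains one of the form $e\hG$, in which $eG$ is dense. So $G$ is oscillation stable exactly when, for all $F$ and $\eps$ as above, there is $e\in\hG$ with
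$$
\osc(F,eG)=\sup_{g,h\in G}|F(eg)-F(eh)|<\eps.
$$

\begin{lemma}\label{simultaneous}
Suppose $G$ is oscillation stable, $F_1,\ldots,F_n$ are bounded and left-uniformly continuous, and $\eps>0$. Then there is $e\in\hG$ with $\osc(F_i,eG)<\eps$ for all $i$.
\end{lemma}

\begin{proof}
Assume by induction that $e$ works for $F_1,\ldots,F_{n-1}$. The function $g\mapsto F_n(eg)$ is a pointwise limit of left translates of $F_n$, so it is bounded and left-uniformly continuous. Its continuous extension is $x\mapsto F_n(ex)$. Hence there is $e'\in\hG$ with $\osc(F_n,ee'G)<\eps$. As $ee'G$ lies in the closure of $eG$, the element $ee'$ works for all the $F_i$.
\end{proof}

From now on, unless otherwise stated, $G$ acts continuously by isometries on a complete metric space $(X,d)$ with a distinguished point $o$. We put
$$
O=Go\qquad\text{and}\qquad V_s=\{g\in G\mid d(go,o)<s\}\quad(s>0).
$$
Each $V_s$ is a symmetric open identity neighbourhood, and $h\in gV_s$ if and only if $d(ho,go)<s$.

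Such actions are plentiful. If $G$ is non-trivial and $U$ is an identity neighbourhood, the Birkhoff--Kakutani construction gives a non-zero continuous left-invariant pseudometric whose open unit ball at $1$ lies in $U$. Taking for $X$ the Hausdorff completion, we get an action with $V_1\subseteq U$ in which $o$ is not fixed.

For $x\in X$, the map $g\mapsto gx$ is left-uniformly continuous, so we may define $ex=\lim g_ix$ whenever $g_i\to e\in\hG$. Then $e$ is an isometric embedding of $X$ into itself, it maps $\overline O$ into $\overline O$, and $(eg)x=e(gx)$ for $g\in G$. If $q\in G$ and $d(eo,qo)<s$, then $g_i\in qV_s$ eventually. Thus
\begin{equation}\label{closure}
d(eo,qo)<s\quad\Longrightarrow\quad ey\in\overline{qV_sy}\ \text{ for all }y\in X.
\end{equation}

If $f\colon X\times X\to\mathbb R$ is bounded and Lipschitz and $y\in X$, then $F(g)=f(go,gy)$ is left-uniformly continuous, with extension $F(e)=f(eo,ey)$. Hence $G$ has distortion as soon as one of its orbits oscillates in the following sense.

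\begin{defi}
The orbit $O$ {\em oscillates} if there are $y\in O$ and a Lipschitz function $f\colon X\times X\to[0,1]$ that takes both values $0$ and $1$ on $\{(ego,egy)\mid g\in G\}$ for every $e\in\hG$.
\end{defi}

\begin{lemma}\label{two sets}
Suppose $A,B\subseteq X$ are at positive distance and both meet $eO$ for every $e\in\hG$. Then $O$ oscillates.
\end{lemma}

\begin{proof}
Take $y=o$ and $f(x,x')=\min\{1,d(x,A)/d(A,B)\}$.
\end{proof}

\begin{lemma}\label{compact}
If $O$ is totally bounded and has more than one point, then $O$ oscillates.
\end{lemma}

\begin{proof}
An isometric embedding of a compact metric space into itself is onto. So $eO$ is dense in $\overline O$ for all $e\in \hG$, and Lemma \ref{two sets} applies to small balls around two distinct points of $O$.
\end{proof}

\subsection{Covering numbers}
For $t>0$, let $N(t)$ be the least cardinality of a cover of $O$ by sets of diameter at most $t$. This is non-increasing in $t$. If $O$ is not totally bounded, then $N(t)$ is infinite for small $t$ and the density of $O$ equals $\sup_nN(1/n)$.

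Suppose $N(t)=\lambda$ is infinite. Fix a cover $(C_\beta)_{\beta<\lambda}$ of $O$ by non-empty subsets of diameter at most $t$ and set
$$
Y_\alpha=\bigcup_{\beta\leqslant\alpha}C_\beta\qquad(\alpha<\lambda).
$$
We call $(Y_\alpha)$ a {\em filtration at scale $t$}. Note that $\inf_\alpha d(z,Y_\alpha)=0$ for all $z\in\overline O$.

\begin{lemma}\label{pullback}
Let $S\subseteq X$, $e\in\hG$ and $\alpha<\lambda$. If $d(ez,Y_\alpha)<r$ for all $z\in S$, then $S$ is covered by fewer than $\lambda$ sets of diameter at most $t+2r$.
\end{lemma}

\begin{proof}
Since $e$ preserves distances, the sets $\{z\in S\mid d(ez,C_\beta)<r\}$, $\beta\leqslant\alpha$, form such a cover.
\end{proof}

\subsection{A metric Sierpi\'nski colouring}\label{colouring}
Given a filtration $(Y_\alpha)_{\alpha<\lambda}$ and $s>0$, define $\varphi_s\colon X\times X\to[0,s]$ by
$$
\varphi_s(x,y)=\max\Big\{0,\;\sup_{\alpha<\lambda}\min\big\{s-d(x,Y_\alpha),\;d(y,Y_\alpha)-s\big\}\Big\}.
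$$
This is $1$-Lipschitz for the maximum metric on $X\times X$. It is large when the filtration comes close to $x$ while still being far from $y$.

\begin{lemma}\label{sierpinski}
For all $e\in\hG$ and $a\in G$, there is $g\in G$ with $\varphi_s(ego,egao)=0$.
\end{lemma}

\begin{proof}
For $z\in\overline O$, let $r(z)$ be the least $\alpha$ with $d(z,Y_\alpha)<s$. Choose $h\in G$ minimising $r(eho)$ and put $g=ha\inv$. Then $r(egao)\leqslant r(ego)$. If $\alpha\geqslant r(egao)$, we have $d(egao,Y_\alpha)<s$. If $\alpha<r(egao)$, then $\alpha<r(ego)$ and so $d(ego,Y_\alpha)\geqslant s$. In both cases, the minimum in the definition of $\varphi_s$ is at most $0$.
\end{proof}

\section{Distortion from covering numbers}\label{covering}

\subsection{A dichotomy at one scale}
The next result contains Theorem \ref{pairs}. Its proof distinguishes two cases, according to whether an approximate stabiliser of $o$ can spread some point over a large part of the orbit.

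\begin{thm}\label{plateau}
If $N(t)=N(35t)$ is infinite for some $t>0$, then $O$ oscillates.
\end{thm}

\begin{proof}
Put $\lambda=N(t)$ and $V=V_{2t}$. Let $(Y_\alpha)$ be a filtration at scale $t$, coming from a cover $(C_\beta)$. Call a subset of $O$ {\em small} if it is covered by fewer than $\lambda$ sets of diameter at most $11t$. A union of fewer than $\cf\,\lambda$ small sets is small. So is a union of fewer than $\lambda$ translates of one small set.

\medskip\noindent{\em Case 1: $Vy$ is not small for some $y\in O$.}
Let $f=\min\{1,\varphi_{4t}/t\}$ and fix $e\in\hG$. By Lemma \ref{sierpinski}, we have $f(ego,egy)=0$ for some $g\in G$.

To obtain the value $1$, pick $\alpha$ with $d(eo,Y_\alpha)<t$. Then $d(evo,Y_\alpha)<3t$ for all $v\in V$. As $Vy$ is not small, Lemma \ref{pullback} with $r=5t$ gives $v\in V$ such that $d(evy,Y_\alpha)\geqslant 5t$. Thus $\varphi_{4t}(evo,evy)\geqslant t$, that is, $f(evo,evy)=1$.

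\medskip\noindent{\em Case 2: $Vy$ is small for every $y\in O$.}

\begin{claim}\label{step}
Let $Z\subseteq O$ be small and $Q\subseteq G$ with $|Q|<\lambda$, both non-empty. Then there is $E\subseteq O$ such that
\begin{enumerate}
\item[(i)] $QVE$ is small,
\item[(ii)] if $e\in\hG$ and $d(eo,qo)<2t$ for some $q\in Q$, then $d(ey,Z)\geqslant t$ for some $y\in E$.
\end{enumerate}
\end{claim}

Suppose first that $\lambda$ is regular. Since $Q\inv Z$ is small, there is $P\subseteq O$ with $|P|<\lambda$ such that every point of $Q\inv Z$ is at distance at most $11t$ from a point of $P$. By the case assumption and regularity, $VP$ is small. Its open $12t$-neighbourhood is therefore covered by fewer than $\lambda$ sets of diameter at most $35t$. As $N(35t)=\lambda$, there is $y\in O$ with $d(y,VP)\geqslant12t$.

Put $E=\{y\}$, so that (i) holds. Given $q\in Q$, $v\in V$ and $z\in Z$, choose $p\in P$ with $d(q\inv z,p)\leqslant11t$. Then
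$$
d(qvy,z)=d(y,v\inv q\inv z)\geqslant d(y,v\inv p)-11t\geqslant t.
$$
Together with \eqref{closure}, this gives (ii).

Suppose instead that $\lambda$ is singular. Cover $Z$ by $\nu<\lambda$ sets of diameter at most $11t$ and let $\mu=(\nu+\cf\,\lambda)^+$, a regular cardinal below $\lambda$. Let $D\subseteq O$ be maximal with all distances between distinct points greater than $13t$. The closed balls of radius $13t$ around its points cover $O$, whence $|D|\geqslant N(26t)=\lambda$.

Take $\mu$ points of $D$. For each of them, $Vy$ is small. Since $\mu$ is regular and greater than $\cf\,\lambda$, there are a set $E$ of $\mu$ of these points and a single $\lambda'<\lambda$ such that each $Vy$, $y\in E$, is covered by at most $\lambda'$ sets of diameter at most $11t$. Now (i) follows from $|Q|\cdot\mu\cdot\lambda'<\lambda$.

For (ii), let $e\in\hG$. If $C$ is one of the $\nu$ sets covering $Z$, then at most one $y\in E$ satisfies $d(ey,C)<t$, because two such points would be at distance at most $13t$. Since $|E|>\nu$, some $y\in E$ satisfies $d(ey,Z)\geqslant t$. This proves the claim.

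\medskip
Choose $q_\beta\in G$ with $q_\beta o\in C_\beta$. Let $\theta=\cf\,\lambda$, fix an increasing sequence $(\alpha_i)_{i<\theta}$ cofinal in $\lambda$ and put $Q_i=\{q_\beta\mid\beta\leqslant\alpha_i\}$. Define an increasing sequence $(Z_i)_{i<\theta}$ of small sets by $Z_0=\{o\}$, by taking unions at limit stages, and by
$$
Z_{i+1}=Z_i\cup Q_iVE_i,
$$
where $E_i$ is given by Claim \ref{step} for $Z_i$ and $Q_i$. Smallness is preserved at a limit stage $i$ because $i<\cf\,\lambda$. Set
$$
R_i=\big\{z\in\overline{Z_{i+1}}\;\big|\; d(z,Z_i)\geqslant t\big\}.
$$
For $i<j$, we have $R_i\subseteq\overline{Z_j}$, and so $d(R_i,R_j)\geqslant t$. Therefore
$$
A=\bigcup_{i\text{ even}}R_i\qquad\text{and}\qquad B=\bigcup_{i\text{ odd}}R_i
$$
are at distance at least $t$.

Given $e\in\hG$, pick $\beta$ with $d(eo,C_\beta)<t$, so that $d(eo,q_\beta o)<2t$. For all large $i<\theta$, we have $q_\beta\in Q_i$, and then (ii) provides $y\in E_i$ with $d(ey,Z_i)\geqslant t$. By \eqref{closure}, also $ey\in\overline{Z_{i+1}}$. So $eO$ meets $R_i$ for all large $i$, and hence meets both $A$ and $B$. Lemma \ref{two sets} finishes the proof.
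\end{proof}

\subsection{Density and narrowness}

\begin{proof}[Proof of Theorem \ref{pairs}]
Give $G$ the topology of pointwise convergence. If $g_i\to\rho$ pointwise, then $d(g_j\inv g_ix,x)=d(g_ix,g_jx)\to0$ for every $x$. So $(g_i)$ is left-Cauchy and $\rho$ is induced by an element of $\hG$. It thus suffices to show that $O$ oscillates.

By Lemma \ref{compact}, we may assume that $O$ is not totally bounded. Then $N(t)$ is infinite for small $t$ and $\kappa=\sup_nN(1/n)$. In cases (1) and (2), this supremum must be attained. In case (3), it is attained once $1/n$ is less than the separation of the discrete set. Hence $N(t)=\kappa$ for all small $t$, and Theorem \ref{plateau} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{narrow}]
Suppose the index of narrowness is a successor cardinal $\kappa$. Then some identity neighbourhood $U$ does not cover $G$ by fewer than $\kappa$ left translates. Take an action with $V_1\subseteq U$ and let $t<1$. If $C\subseteq O$ has diameter at most $t$, then $\{g\mid go\in C\}$ lies in a left translate of $U$, so $N(t)\geqslant\kappa$. Covering $G$ by translates of $V_{t/2}$ shows that $N(t)\leqslant\kappa$. So Theorem \ref{plateau} applies.

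For the second assertion, complete the space and let $o$ be a point that is not fixed. Either $O$ is totally bounded, or $N(t)$ takes one of finitely many infinite values for small $t$ and is therefore eventually constant. Now use Lemma \ref{compact} or Theorem \ref{plateau}.
\end{proof}

\section{Distortion from bounded generation}\label{bounded}
We next count coverings of $G$ by a larger family of sets, one that is closed under inversion and under translation on either side.

\begin{defi}
A {\em $t$-product} is a set of the form
$$
a_0V_{t_1}a_1V_{t_2}\cdots V_{t_m}a_m,
$$
where $a_i\in G$, $t_i>0$ and $t_1+\ldots+t_m\leqslant t$. The $a_i$ are its {\em letters}. We let $M(t)$ be the least cardinality of a cover of $G$ by $t$-products.
\end{defi}

The function $M$ is non-increasing. The inverse of a $t$-product is a $t$-product, and the product of an $s$-product and a $t$-product is an $(s+t)$-product.

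\subsection{Finitely many products}
In an oscillation stable group, the colourings $\varphi_s$ can all be made nearly zero at once. This forces a product to stay close to a bounded part of the filtration.

\begin{prop}\label{finite}
Suppose $G$ is oscillation stable, $N(t)=\lambda$ is infinite and $\gamma>0$. If $S\subseteq G$ is covered by finitely many $\gamma$-products, then $So$ is covered by fewer than $\lambda$ sets of diameter at most $t+4\gamma$.
\end{prop}

\begin{proof}
Fix a filtration $(Y_\alpha)$ at scale $t$. Let $K$ be the finite set of letters in the given products, and let $n$ bound the number of occurrences of letters in each product. Choose $\eps>0$ with $(3n+1)\eps\leqslant\gamma$, and let $\Sigma$ be the finite set of positive integer multiples of $\eps$ below $2\gamma+2\eps$.

By Lemma \ref{simultaneous}, there is $e\in\hG$ such that each of the functions
$$
g\mapsto\varphi_s(go,gao)\qquad(s\in\Sigma,\ a\in K)
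$$
has oscillation less than $\eps$ on $eG$. By Lemma \ref{sierpinski}, each of them vanishes somewhere on $eG$. Hence
\begin{equation}\label{flat}
\varphi_s(ego,egao)<\eps\qquad\text{for all }g\in G,\ s\in\Sigma,\ a\in K.
\end{equation}

Fix $\alpha$ with $d(eo,Y_\alpha)<\eps$ and write $u(g)=d(ego,Y_\alpha)$. By the triangle inequality,
\begin{equation}\label{ball}
u(gv)<u(g)+r\qquad\text{for }v\in V_r.
\end{equation}
We also have
\begin{equation}\label{letter}
u(ga)<u(g)+3\eps\qquad\text{whenever }a\in K\text{ and }u(g)<2\gamma.
\end{equation}
Indeed, choose $s\in\Sigma$ with $u(g)+\eps\leqslant s<u(g)+2\eps$. Then $s-u(g)\geqslant\eps$, so \eqref{flat} forces $u(ga)-s<\eps$.

Now let $g=a_0v_1a_1\cdots v_ma_m\in S$ be written according to one of the given products. Starting from $u(1)<\eps$ and applying \eqref{letter} and \eqref{ball} alternately, we see that $u$ stays below $\eps+3n\eps+\gamma\leqslant2\gamma$ on all initial segments of this word. So $u<2\gamma$ on $S$, and Lemma \ref{pullback} applies with $r=2\gamma$.
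\end{proof}

To use this, we only need $N$ to be constant on some interval, however short. That comes for free from the well-ordering of the cardinals.

\begin{cor}\label{not finite}
Suppose $G$ is oscillation stable and $N(t_0)$ is infinite. Then there is $\gamma>0$ such that, whenever $S\subseteq G$ is covered by finitely many $\gamma$-products, $G$ is not covered by fewer than $N(t_0)$ left translates of $S$. In particular, $M(\gamma)$ is infinite.
\end{cor}

\begin{proof}
Choose $t\in(0,t_0)$ for which $\lambda=N(t)$ is least, and $\gamma>0$ with $t+4\gamma<t_0$. Then $N(t+4\gamma)=\lambda\geqslant N(t_0)$. By Proposition \ref{finite}, $So$ is covered by fewer than $\lambda$ sets of diameter at most $t+4\gamma$. The same is then true of $QSo$ whenever $|Q|<\lambda$, so $QSo\neq O$.
\end{proof}

\subsection{Infinitely many products}

\begin{prop}\label{infinite}
If $M(t)=M(5t)$ is infinite for some $t>0$, then $O$ oscillates.
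\end{prop}

\begin{proof}
Let $\lambda=M(t)$, cover $G$ by $t$-products $(W_\xi)_{\xi<\lambda}$ and put $U_\xi=W_\xi V_t$. By recursion on $\xi<\lambda$, choose first $a_\xi$ and then $b_\xi$ in $G$ so that
$$
a_\xi\notin\bigcup_{\zeta<\xi}U_\xi\inv U_\zeta b_\zeta V_t
\qquad\text{and}\qquad
b_\xi\notin\bigcup_{\zeta\leqslant\xi}U_\xi\inv U_\zeta a_\zeta V_t.
$$
This is possible, as each union consists of fewer than $\lambda=M(5t)$ many $5t$-products. It follows that $U_\xi a_\xi V_t\cap U_\zeta b_\zeta=\emptyset$ for all $\xi,\zeta<\lambda$. Thus the sets
$$
A=\overline{\bigcup_{\xi<\lambda} U_\xi a_\xi o}\qquad\text{and}\qquad B=\overline{\bigcup_{\xi<\lambda} U_\xi b_\xi o}
$$
are at distance at least $t$.

Given $e\in\hG$, pick $q\in G$ with $d(eo,qo)<t$ and $\xi$ with $q\in W_\xi$. Then $qV_t\subseteq U_\xi$, so \eqref{closure} gives $ea_\xi o\in A$ and $eb_\xi o\in B$. Now apply Lemma \ref{two sets}.
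\end{proof}

\subsection{Growth of covering numbers in oscillation stable groups}
The preceding results combine as follows.

\begin{thm}\label{remaining}
Suppose an oscillation stable group $G$ acts continuously by isometries on a complete metric space and does not fix the point $o$. Then, for all sufficiently small $t>0$,
$$
\aleph_0\leqslant N(35t)<N(t)\qquad\text{and}\qquad\aleph_0\leqslant M(5t)<M(t).
$$
In particular, the density of $Go$ is an uncountable cardinal of countable cofinality, and every uniformly discrete subset of $Go$ has smaller cardinality.
\end{thm}

\begin{proof}
The orbit does not oscillate. So $N(t)$ is infinite for small $t$ by Lemma \ref{compact}, and then so is $M(t)$ by Corollary \ref{not finite}. The strict inequalities follow from Theorem \ref{plateau} and Proposition \ref{infinite}. Finally, the density is the supremum of the strictly increasing sequence $N(35^{-j}t)$, while each uniformly discrete set has cardinality at most one of its terms.
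\end{proof}

\begin{proof}[Proof of Theorem \ref{generation}]
Assume for a contradiction that $G$ is oscillation stable. Note that, for any action, $(FV_{t/k})^k$ is a union of at most $|F|^k$ many $t$-products.

Suppose (1) holds. Take an action with $V_1\subseteq U$ in which $o$ is not fixed, and let $\kappa$ be the least number of left translates of $U$ covering $G$. As in the proof of Corollary \ref{narrow}, we have $N(t)\geqslant\kappa$ for $t<1$. By Theorem \ref{remaining}, there is therefore $t_0$ with $N(t_0)$ infinite and greater than $\kappa$. But, for every $\gamma>0$, the set $U$ is covered by finitely many $\gamma$-products. This contradicts Corollary \ref{not finite}.

Suppose (2) holds, and take any action in which $o$ is not fixed. Then $M(t)\leqslant\aleph_n$ for all $t$, whereas Theorem \ref{remaining} shows that $M$ takes infinitely many infinite values.
\end{proof}

The general question is thus equivalent to the following.

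\begin{prob}
Let $G$ be a non-trivial topological group such that the inequalities of Theorem \ref{remaining} hold, for all small $t$, at every non-fixed point of every continuous isometric action. Must $G$ have distortion?
\end{prob}

\end{document}
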